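# The Endpoint of the Random Pinning Glass Transition: Soft Modes, Random-Field Exponents and a New Fixed Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The line of glass transitions induced by pinning particles from an equilibrium configuration ends at a critical point, believed to be governed by the fixed point of the random field Ising model (RFIM). We study this point in $d=6-\epsilon$ dimensions, keeping all its soft replica modes. We first show that its thermodynamic exponents are those of the RFIM to all orders in $\epsilon$, a result previously available at one loop only. We then show that the RFIM fixed point is nevertheless unstable. The flow ends at a different, stable fixed point, which we determine to two loops. There the nonlinear spin-glass susceptibilities obey hyperscaling, thermal correlations are multifractal at first order in $\epsilon$, and a new exponent governs the response to pinning out of equilibrium. Finally, we compare with other constrained liquids and propose numerical tests.

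## I. Introduction

A super-cooled liquid falls out of equilibrium long before any of its correlation lengths becomes large. The ideal glass transition of Random First Order Transition theory [1] therefore cannot be reached by cooling. Cammarota and Biroli [2,3] proposed to induce it by freezing a fraction $c$ of the particles of an equilibrium configuration. They obtained a line of random pinning glass transitions in the $c$–$T$ plane, which stops at a critical point $(c_h,T_h)$. This endpoint is the hottest part of the line, and hence the part closest to simulations [4].

In Ref. [3] the endpoint was found to be controlled by the zero-temperature fixed point of the RFIM. That conclusion came from a Migdal–Kadanoff scheme in which the overlap matrix takes two replica symmetric values. However, the replicon modes, which break this symmetry, are also massless at the endpoint.

Franz, Parisi and Ricci-Tersenghi [5] included these modes, building on Ref. [6]. They noticed that some cubic vertices are relevant below six dimensions by power counting. They found that these vertices leave the leading one-loop behavior of the two-point functions unchanged, and concluded in favor of the RFIM. Mode-coupling theory points the same way [7]. The RFIM mapping has been derived to all orders for a liquid attracted to a reference configuration, and for pinning from a colder configuration [8]; see also [9]. In those cases the replicon is massive. For equilibrium pinning, Ref. [8] left the extension beyond one loop as an open problem.

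Here we solve that problem and find that the accepted picture is only half correct. The cubic vertex drops out of the overlap thermodynamics at every order, so the exponents $\nu,\eta,\bar\eta$ are those of the RFIM. But the vertex itself grows under renormalization, and it drives the system to another fixed point with different observable properties.

Our method is the perturbative replica renormalization group (RG). The results are statements about the $\epsilon$ expansion, not theorems about a particle system. Sec. VII explains what they do and do not imply in three dimensions.

Sec. II gives a physical argument. Secs. III and IV contain the mean-field and RG analyses, and Sec. V derives the hallmarks of the new fixed point. Sec. VI compares with other approaches. Sec. VII discusses protocols, dimensions and tests. The diagrams are evaluated in two appendices.

## II. Soft modes at the endpoint: a phenomenological approach

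This section is heuristic, and only its definitions are used later.

Let $s_x$ be a local variable, such as a spin or a density. Let $C_{xy}$ and $C_{xyz}$ be its connected thermal correlations in a given pinned sample. An overbar denotes the average over samples. Following Ref. [10], define

$$
\chi_{SG}=\sum_y\overline{C_{xy}^2},\qquad \omega_1=\sum_{y,z}\overline{C_{xy}C_{yz}C_{zx}},\qquad \omega_2=\frac12\sum_{y,z}\overline{C_{xyz}^2}. \tag{1}
$$

Let $\xi$ be the second-moment correlation length of $\overline{C_{xy}^2}$.

Suppose the matrix $C$ has $\mathcal N$ large eigenvalues, of size $\Lambda$, per correlation volume. Then $\chi_{SG}\sim\mathcal N\Lambda^2/\xi^d$ and $\omega_1\sim\mathcal N\Lambda^3/\xi^d$. We therefore define the effective number of soft modes as

$$
\mathcal N=\frac{\xi^d\chi_{SG}^3}{\omega_1^2}. \tag{2}
$$

The overlap between two copies is a sum over these modes. Its thermal fluctuations are Gaussian when $\mathcal N$ is large, and Gaussian thermal fluctuations are what the perturbative RFIM fixed point describes.

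In mean-field theory $\chi_{SG}\sim\xi^2$ and $\omega_1=w\chi_{SG}^3$, where $w$ is a cubic coupling. Hence $\mathcal N\sim\xi^{d-6}/w^2$. Below six dimensions $\mathcal N$ decreases on approaching the endpoint, so the Gaussian description should fail unless $w=0$. We shall see that $w\neq0$, and that $\mathcal N$ saturates at a universal value.

## III. Mean-field theory of the endpoint

### A. Replica symmetry and modes

Take a lattice model with Hamiltonian $H$ and partition function $Z$. Averages in the pinned system are generated by the weight

$$
\frac1Z\,e^{-\beta\sum_{a=1}^nH[s^a]}\prod_x\Big[1-c+c\,\mathbb 1(s_x^1=\dots=s_x^n)\Big],\qquad n\to1 . \tag{3}
$$

Indeed, for given positions and values of the pins, the sum over the free spins gives $Z_{\rm pinned}^n/Z$. At $n=1$ this is the equilibrium probability of those values. The weight (3) is local. It is invariant under the full permutation group $S_n$, with the reference configuration as one of the $n$ replicas [5,8].

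Overlap fluctuations are symmetric $n\times n$ matrices with zero diagonal. We write $X\cdot Y=\sum_{a<b}X_{ab}Y_{ab}$, and $\Sigma_a=\sum_bX_{ab}$ for the row sums. There are three orthogonal sectors:

- The longitudinal sector is spanned by $J$, where $J_{ab}=1$ for $a\ne b$.
- The anomalous sector consists of the matrices $v_a+v_b$ with $\sum_av_a=0$.
- The replicon sector consists of the matrices with all $\Sigma_a=0$.

We call $K$ the sum of the longitudinal and replicon sectors. On $K$ all row sums equal $2J\cdot X/n$. The projector on $K$ is

$$
(PX)_{ab}=X_{ab}-\frac{\Sigma_a+\Sigma_b-4J\cdot X/n}{n-2}. \tag{4}
$$

The separate longitudinal and replicon projectors have poles at $n=1$, but $P$ does not. At $n=1$ both $J\cdot J=n(n-1)/2$ and $\dim K=(n-1)(n-2)/2$ vanish.

### B. The pinned spherical $p$-spin model

For $p\geq3$, the action of Ref. [3] per free spin is

$$
S=-\sum_{a<b}W(Q_{ab})-\frac12\log\det Q,\qquad W(q)=\frac{[c+(1-c)q]^p}{2T^2(1-c)}, \tag{5}
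$$

with $Q_{aa}=1$. Set $Q_{ab}=q+X_{ab}$ for $a\neq b$. At $n=1$ the term linear in $X$ is $f(q)\,J\cdot X$, where

$$
f(q)=\frac{q}{1-q}-W'(q).
$$

The inverse of the replica symmetric matrix is $(\delta_{ab}-q)/(1-q)$, so the quadratic term is

$$
S_2=\frac{f'(q)}2\,X\cdot X-\frac{q}{2(1-q)^2}\sum_a\Sigma_a^2+\frac{q^2}{(1-q)^2}(J\cdot X)^2 . \tag{6}
$$

On the anomalous sector $\sum_a\Sigma_a^2=(n-2)X\cdot X$, which gives the mass $f'+q/(1-q)^2$. On $K$, Eq. (6) becomes

$$
S_2=\frac{f'}2X\cdot X-\frac\Delta2(J\cdot X)^2,\qquad \Delta=\frac{2q(2-q)}{(1-q)^2}. \tag{7}
$$

The cubic terms that contain no row sum are

$$
S_3=-\frac16\Big(w_1\,\mathrm{Tr}X^3+w_2\sum_{a,b}X_{ab}^3\Big),\qquad w_1=\frac1{(1-q)^3},\quad w_2=\frac{W'''}2 . \tag{8}
$$

The endpoint solves $f=f'=f''=0$:

$$
q_h=\frac{p-2}{2(p-1)},\qquad c_h=\Big(\frac{p-2}p\Big)^2,\qquad T_h^2=\frac p2\Big(\frac{p-2}p\Big)^{p-2}. \tag{9}
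$$

At this point all of $K$ is massless, the anomalous sector is massive, and $\Delta>0$. Moreover

$$
w_1=w_2\equiv w=\frac1{(1-q_h)^3},\qquad \lambda\equiv f'''=\frac{2p}{(p-2)(1-q_h)^4}.
$$

The two couplings that matter below are $w^2$ and $\lambda\Delta$. Their ratio is

$$
\frac{w^2}{\lambda\Delta}=\frac{(p-1)^2}{p(3p-2)}, \tag{10}
$$

which lies between $4/21$ and $1/3$. The cubic coupling is thus comparable to the random-field coupling for every $p$.

## IV. Renormalization group analysis of the endpoint

### A. Field theory of the pinned liquid

Consider the most general local $S_n$-invariant action for the overlap. Our one physical assumption is that the critical modes are those of Sec. III: the field $X(x)\in K$ is soft, everything else is massive, $\lambda$ and $\Delta$ are positive, and $w\ne0$. Integrating out the massive fields leaves a local invariant action for $X$.

We adapt the variables that Cardy introduced for the RFIM [11,12]. Choose $e\in K$ with $e\cdot J=1$ and $e\cdot e=0$, and write

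$$
X=\varphi J+\hat\varphi\,e+\psi,\qquad \psi\cdot J=\psi\cdot e=0 . \tag{11}
$$

At $n=1$ the field $\psi$ has $-2$ components, and

$$
J\cdot X=\hat\varphi,\qquad X\cdot X=2\varphi\hat\varphi+\psi\cdot\psi .
$$

The gradient term and the $\Delta$ term fix the dimensions of $\varphi,\psi,\hat\varphi$ to be $\frac d2-2,\ \frac d2-1,\ \frac d2$. In $d=6$ these are $1,2,3$.

An invariant polynomial is a sum over replica indices. An index that occurs only once produces a row sum, and hence a factor $J\cdot X$. Up to third order, all invariants on $K$ are therefore built from

$$
J\cdot X,\qquad X\cdot X,\qquad \mathrm{Tr}X^3,\qquad \sum_{a,b}X_{ab}^3 . \tag{12}
$$

Let $F(X)$ be the local potential. We expand it around $\varphi J$, a point fixed by $S_n$.

The gradient there is an invariant vector, $f(\varphi)J$. Since $J\cdot J=0$, the value $F(\varphi J)$ is constant. The Hessian is an invariant form. It must send $J$ to $f'(\varphi)J$, so it equals $f'(\varphi)X\cdot X-\Delta(\varphi)(J\cdot X)^2$. Keeping all terms of dimension at most six,

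$$
F=f(\varphi)\hat\varphi+\frac{f'(\varphi)}2\psi\cdot\psi-\frac\Delta2\hat\varphi^2-\frac16\Big(w_1\mathrm{Tr}\psi^3+w_2\sum_{a,b}\psi_{ab}^3\Big), \tag{13}
$$

where $f$ is now a cubic polynomial.

The same argument applies to terms with derivatives: each contains at least one $\hat\varphi$ or two $\psi$'s. Only the usual gradient term is then marginal.

The $\varphi\,\psi\cdot\psi$ coefficient of (8) is $w_1-w_2$. Comparing with (13) gives the symmetry relation $f''(0)=2(w_1-w_2)$. As at any liquid–gas critical point, we shift $\varphi$ so that $f''(0)=0$. This enforces $w_1=w_2=w$, but it does not make $w$ vanish. The critical action is

$$
\begin{aligned}
S=\int d^dx\,\Big\{&\hat\varphi\Big(-\nabla^2\varphi+r\varphi+\frac\lambda6\varphi^3-h\Big)-\frac\Delta2\hat\varphi^2\\
&+\frac12\,\psi\cdot\Big(-\nabla^2+r+\frac\lambda2\varphi^2\Big)\psi-\frac w6D(\psi,\psi,\psi)\Big\},
\end{aligned} \tag{14}
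$$

with

$$
D(X,Y,Z)=\mathrm{Tr}(XYZ)+\sum_{a,b}X_{ab}Y_{ab}Z_{ab}. \tag{15}
$$

The parameters $r$ and $h$ are tuned by $T$ and $c$.

For $w=0$, Eq. (14) is exactly Cardy's form of the RFIM. The $-2$ components of $\psi$ play the role of the Parisi–Sourlas ghosts [13]. The last term of (14) is the only other marginal interaction allowed by symmetry.

### B. Mapping to the Random Field Ising Model at all orders

Call a *$D$-graph* a connected graph with at least one vertex, carrying the tensor $D$ on its vertices and the $\psi$ projector on its lines. Its value is the replica factor of the corresponding Feynman diagram. We show that at $n=1$:

**(a)** every $D$-graph with zero, one or two external legs vanishes;

**(b)** every $D$-graph with three external legs is proportional to $D$.

For $X\in K$, Eq. (15) gives

$$
D(J,X,X)=\sum_a\Sigma_a^2=4(J\cdot X)^2 .
$$

Now expand $D(X,X,X)$ in the variables (11). By the last identity, the only monomial containing $\varphi$ is $\varphi\hat\varphi^2$. Thus *every monomial other than $\psi^3$ contains more $\hat\varphi$'s than $\varphi$'s*.

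Evaluate the graph with the full projector $P$ on every line. The result is an invariant tensor on $K$, regular at $n=1$. Each line pairs $\psi$ with $\psi$, or $\varphi$ with $\hat\varphi$. The excess of $\hat\varphi$ over $\varphi$, summed over the vertices, therefore equals the excess on the external legs.

This has two consequences. A component with negative external excess vanishes. A component with zero excess contains only $\psi^3$ vertices. In particular, the all-$\psi$ component is the original $D$-graph.

We now use the list (12).

- With one leg, the tensor is proportional to $J\cdot X$, which has no $\psi$ component.
- With two legs, it is $\alpha X\cdot Y+\alpha'(J\cdot X)(J\cdot Y)$. Its $\varphi\hat\varphi$ component is $\alpha$. This component has zero excess, yet it cannot be built from $\psi^3$ vertices. So $\alpha=0$, and the $\psi\psi$ component vanishes too.
- With no legs, cutting one line gives one of the two previous cases.
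- With three legs, the tensor is $\alpha_1\mathrm{Tr}(XYZ)+\alpha_2\sum X_{ab}Y_{ab}Z_{ab}$, plus terms with a factor $\hat\varphi$. Its $\varphi\psi\psi$ component is proportional to $\alpha_2-\alpha_1$ and has negative excess. So $\alpha_1=\alpha_2$.

This proves (a) and (b).

Consider now any Feynman diagram of (14). The vertex $\varphi^2\psi\cdot\psi$ acts as the identity on replica indices. The replica factor is therefore a product of open $\psi$ lines, closed $\psi$ rings and $D$-graphs. If the diagram has at most two external $\psi$ legs and contains a vertex $w$, it vanishes by (a).

It follows that **all correlation functions of $\varphi$ and $\hat\varphi$, and the $\psi$ propagator, are independent of $w$ to all orders**. The equation of state of the overlap, its connected and disconnected susceptibilities, and the exponents $\nu,\eta,\bar\eta$ coincide with those of the RFIM, diagram by diagram. By (b), the equality $w_1=w_2$ is also preserved to all orders.

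Property (a) says nothing about graphs with three legs. These do not vanish, and they renormalize $w$.

### C. Renormalization group flow

At momentum scale $\mu$, define the dimensionless couplings

$$
u=\frac{\lambda\Delta\,\mu^{-\epsilon}}{(4\pi)^3},\qquad g=\frac{w^2\mu^{-\epsilon}}{(4\pi)^3}.
$$

By (b), the triangle graph equals $T_3D$ and the non-planar two-loop vertex graph equals $T_5D$, for two numbers $T_3$ and $T_5$. Appendix A gives

$$
T_3=-2,\qquad T_5=16 . \tag{16}
$$

With the loop coefficients of Appendix B, the flow in minimal subtraction is

$$
\mu\frac{du}{d\mu}=u\Big(-\epsilon+3u-\frac{17}3u^2+\dots\Big), \tag{17}
$$

$$
\mu\frac{dg}{d\mu}=g\Big(-\epsilon+4g-22g^2-\frac52u^2+\dots\Big). \tag{18}
$$

Equation (17) is the RFIM flow and contains no $g$ at any order. Its stable zero is $u_*=\epsilon/3+17\epsilon^2/81+O(\epsilon^3)$, where $\eta=\epsilon^2/54+O(\epsilon^3)$. There are two perturbative fixed points with $u=u_*$.

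#### 1. Fixed point I: the RFIM

At $g=0$ the coupling $w$ grows with the length scale $\ell=1/\mu$ as $\ell^{y_w}$, where

$$
y_w=\frac\epsilon2+\frac{5\epsilon^2}{36}+O(\epsilon^3)>0 . \tag{19}
$$

Within the pinning problem, the RFIM fixed point thus has three relevant directions: $r$, $h$ and $w$. It cannot be reached by tuning $T$ and $c$ alone.

#### 2. Fixed point II: the pinning fixed point

Equation (18) also vanishes at

$$
g_*=\frac\epsilon4+\frac{119}{288}\epsilon^2+O(\epsilon^3). \tag{20}
$$

This value is positive, so $w_*$ is real. The stability matrix is triangular, with eigenvalues

$$
\Omega_u=\epsilon-\frac{17}{27}\epsilon^2+O(\epsilon^3),\qquad \Omega_g=\epsilon-\frac{79}{72}\epsilon^2+O(\epsilon^3). \tag{21}
$$

Both are positive for small $\epsilon$, so only $r$ and $h$ are relevant. The zero is non-degenerate at one loop, and therefore extends uniquely to every order in $\epsilon$.

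The one-loop flow can be integrated:

$$
\frac1{u(\ell)}=\frac3\epsilon+\Big(\frac1{u_0}-\frac3\epsilon\Big)\ell^{-\epsilon},\qquad \frac1{g(\ell)}=\frac4\epsilon+\Big(\frac1{g_0}-\frac4\epsilon\Big)\ell^{-\epsilon}. \tag{22}
$$

Every weak-coupling initial condition with $u_0,g_0>0$ ends at fixed point II.

This includes the action (5) supplemented with a square-gradient term of large stiffness $\kappa$, as in a Kac model. Both $u_0$ and $g_0$ then scale as $\kappa^{-3}$, and their ratio is (10). **The endpoint of the random pinning line is therefore controlled by fixed point II.**

## V. Hallmarks of the new fixed point

### A. Hyperscaling of the nonlinear susceptibilities

Let $Z$ be a replicon matrix and set $O(x)=\sum_{a<b}Z_{ab}s^a_xs^b_x$. Because the row sums of $Z$ vanish, each $s_x^a$ can be replaced by its thermal fluctuation. Replicas are independent in a given sample, so

$$
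\sum_y\overline{\langle O(x)O(y)\rangle}=\chi_{SG}\,Z\cdot Z,
$$

$$
\sum_{y,z}\overline{\langle O(x)O(y)O(z)\rangle}=\omega_1\mathrm{Tr}Z^3+\omega_2\sum_{a,b}Z_{ab}^3 . \tag{23}
$$

The leading part of $O$ is $Z\cdot\psi$, so $\chi_{SG}\sim\xi^{2-\eta}$. By property (b), $\omega_2/\omega_1\to1$.

The ratio (2) does not depend on the normalization of the field. It is the inverse square of the dimensionless renormalized three-point vertex. At tree level it equals $1/[(4\pi)^3g]$, with $g$ taken at the scale $\xi$.

Approach the endpoint along $h=0$, the continuation of the transition line. Then $g\to g_*$, and

$$
\mathcal N\to\frac{1+O(\epsilon)}{16\pi^3\epsilon},\qquad \omega_1\simeq\omega_2\sim\xi^{(d+6-3\eta)/2}. \tag{24}
$$

The exponent in (24) holds to all orders, since it requires only that $g_*\neq0$. This confirms the picture of Sec. II.

### B. Multifractal correlations

Moments of correlation functions correspond to irreducible representations of $S_n$ [14]. For $O_k=\prod_{i=1}^k(s^{2i-1}-s^{2i})$ one has

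$$
\overline{\langle O_k(x)O_k(y)\rangle}=2^k\,\overline{C_{xy}^k}\sim|x-y|^{-2x_k}. \tag{25}
$$

We can write $O_k=\sum m_{a_1\dots a_k}s^{a_1}\cdots s^{a_k}$. The tensor $m$ is symmetric, vanishes when two indices coincide, and sums to zero over each index.

Take $k=2j$. Carrying $2j$ distinct indices requires at least $j$ overlaps. The leading operator with this symmetry is therefore $\sum m_{a_1\dots a_{2j}}X_{a_1a_2}\cdots X_{a_{2j-1}a_{2j}}$. The field $\varphi$ drops out of it because of the zero sums, and its leading part is of order $\psi^j$.

At one loop this operator is renormalized by the exchange of a $\psi$ between any two of its $j$ factors. Each pair contributes $-\rho g$ to the dimension, with replica factor $\rho=4$ (Appendix A). Setting $g=g_*$,

$$
x_{2j}=j\,\frac{d-2+\eta}2-\frac{j(j-1)}2\,\epsilon+O(\epsilon^2), \tag{26}
$$

for fixed $j$. Equivalently, $x_k=k-\epsilon k^2/8+O(\epsilon^2)$ for even $k$.

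For operators quadratic in $\psi$ we can go one order further. Suppose such an operator is traceless and does not mix with others. Let $\rho$ and $\tilde\rho$ be its replica factors for one exchange and for two crossed exchanges. Appendix B gives its dimension:

$$
x=d-2+\eta-\frac{u^2}2-\rho g-\Big[\frac{\rho(\rho+2T_3)}4+\frac{\tilde\rho}2\Big]g^2 . \tag{27}
$$

For $k=4$ we have $\rho=4$ and $\tilde\rho=-8$. The kurtosis of the correlation function then grows with distance:

$$
\frac{\overline{C_{xy}^4}}{\big(\overline{C_{xy}^2}\big)^2}\sim|x-y|^{\zeta},\qquad \zeta=u_*^2+8g_*-8g_*^2=2\epsilon+\frac{35}{12}\epsilon^2+O(\epsilon^3). \tag{28}
$$

The RFIM fixed point would give $\zeta=\epsilon^2/9$. The two predictions differ at leading order.

## VI. Comparison with other approaches

### A. Coupling to a reference configuration

In the Franz–Parisi construction the reference replica is singled out and the symmetry is only $S_{n-1}$. The soft fields then carry a single replica index [8]. Their only cubic vertex that could be marginal is tied to $f''$, and it disappears with the shift that sets $f''=0$. The true RFIM fixed point controls that critical point, in agreement with simulations [15].

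Equilibrium pinning has two cubic invariants, and the shift removes only their difference. Near six dimensions the two critical points therefore share $\nu,\eta,\bar\eta$ without belonging to the same universality class.

This also explains the earlier results. The projection used in Ref. [3] discards $\psi$. The one-loop cancellation of Ref. [5] is the simplest case of property (a). No calculation of the two-point functions of the overlap, at any order, could have revealed the instability (19).

### B. Other cubic field theories

The replicon theory at $n=0$ describes spin glasses in a field. It has no stable perturbative fixed point below six dimensions [16].

The one-loop equations for general $n$ [17] have poles at $n=1$. Urbani and Biroli [18] found that, for $0<n<1$, they have a stable fixed point only when $0.894\lesssim n\lesssim0.905$. In the pinning problem the poles are absent, because the longitudinal mode is soft together with the replicon. Restricted to $w_1=w_2$, the vertex corrections of Refs. [17,18] reduce to our Eq. (A3), which is an independent check of $T_3$.

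The closest analogue of fixed point II is the cubic Potts theory at $Q=2$. It describes Ising clusters, whose geometry becomes non-classical below six dimensions while the spin exponents are unaffected [19]. Here the additional sector is seen in ordinary thermal correlations.

## VII. On pinning protocols, dimensions and possible numerical studies

### A. Pinning from a configuration at another temperature

If the pinned configuration is equilibrated at $T'\ne T$, one replica, say $a=1$, is singled out. Besides shifting $r$ and $h$, this generates the operator

$$
\sum_av_a\sum_b\psi_{ab}^2,\qquad v_a=\delta_{a1}-\frac1n, \tag{29}
$$

with a coefficient that is generically proportional to $T-T'$. This is the leading operator of its symmetry, because $K$ contains no anomalous mode. It gives a mass to the replicon modes of the other $n-1$ replicas. That mass is positive for $T'<T$ [8,20].

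Appendix A gives $\rho=-2$ and $\tilde\rho=16$ for (29). By (27), its RG eigenvalue $y_\times=d-x$ is

$$
y_\times=2-\frac\epsilon2-\frac{11}{108}\epsilon^2+O(\epsilon^3). \tag{30}
$$

Equilibrium pinning is thus a multicritical point in the space $(T,c,T')$, much like the Nishimori point of a spin glass [21]. Along the line of endpoints with $T'<T$, scaling gives

$$
\chi_{SG}\sim(T-T')^{-\gamma_\times},\qquad \gamma_\times=\frac{2-\eta}{y_\times}=1+\frac\epsilon4+\frac{5}{48}\epsilon^2+O(\epsilon^3). \tag{31}
$$

The table compares the two fixed points.

| Quantity | RFIM fixed point | Pinning fixed point |
|---|---|---|
| Relevant directions at $T'=T$ | 3 | 2 |
| $\nu,\eta,\bar\eta$ | RFIM values | the same, to all orders |
| $\mathcal N$ | $\infty$ | $\simeq1/(16\pi^3\epsilon)$ |
| $\zeta$ | $\epsilon^2/9$ | $2\epsilon+35\epsilon^2/12$ |
| $y_\times$ | $2+\epsilon^2/27$ | $2-\epsilon/2-11\epsilon^2/108$ |
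| $\gamma_\times$ | $1-\epsilon^2/36$ | $1+\epsilon/4+5\epsilon^2/48$ |

### B. Dependence on dimension and interaction range

These series should not be evaluated at $\epsilon=3$. Their second-order coefficients are large. Moreover, the perturbative description of the RFIM itself fails below $d\simeq5.1$ [22]. We have not determined the fixed point of a three-dimensional liquid with short-range forces.

There is, however, an indication that the instability persists. At $w=0$ the field $\psi$ is Gaussian in each sample, with a positive kernel $G(x,y)$ whose mean decays as $|x-y|^{-(d-2+\eta)}$. The dimension of a traceless cubic operator is read from $\overline{G^3}$, which is at least $\overline G^{\,3}$. Hence

$$
y_w\ge\frac{6-d-3\eta}2 . \tag{32}
$$

With $\eta\simeq0.515$ [23], the right-hand side is about $0.7$ in $d=3$. Using (32) in that dimension is an extrapolation, not a derivation.

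A controlled result in physical dimensions is available for long-range models. Suppose the overlap stiffness is $|k|^\sigma$ in Fourier space, with $\sigma<2$. The dimensions of $\varphi,\psi,\hat\varphi$ become $\frac d2-\sigma,\ \frac{d-\sigma}2,\ \frac d2$. At $d=3\sigma$ they are again in the ratio $1:2:3$, so Secs. IV A and IV B apply unchanged.

All the one-loop integrals needed reduce to $\int d^dk/|k|^{3\sigma}$. With $\epsilon=3\sigma-d$, and the angular factor absorbed in the couplings, we obtain at first order

$$
u_*=\frac\epsilon3,\qquad g_*=\frac\epsilon4,\qquad \zeta=2\epsilon,\qquad y_\times=\sigma-\frac\epsilon2 . \tag{33}
$$

This covers $d=3$ for $\sigma$ slightly above $1$, and chains for $\sigma$ slightly above $1/3$.

### C. Numerical tests

Finite-size scaling of the overlap distribution cannot distinguish the two fixed points at leading order. One needs thermal fluctuations at fixed pins.

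All the quantities in (1) and (28) can be measured by simulating independent copies with the same pinned particles. The most direct test is (2), with $\xi$ replaced by the system size. At the endpoint this ratio should tend to a constant. Long-range chains would allow a quantitative comparison with (33).

## VIII. Conclusion

We have analyzed the endpoint of the random pinning glass transition with its full set of soft modes. Its thermodynamic exponents are those of the RFIM to all orders in $6-d$. The fixed point, however, is a different one. It carries an interacting spin-glass sector, which shows up in the nonlinear susceptibilities, in the moments of correlations and in the response to the pinning temperature. Following this sector into the non-perturbative regime, and finding its effect on the dynamics, remain open problems.

## Appendix A: Replica factors

We work at integer $n$, write $\kappa_n=1/(n-2)$, and set $n=1$ at the end. The matrices $X,Y,Z$ are replicons, and $p_a=\sum_bX_{ab}^2$.

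### 1. The algebra

Define the operator $L_X$ on the space of pairs by $Y\cdot L_XZ=D(X,Y,Z)$. Then $L_X=N_X+2M_X$. Here $M_X$ multiplies the component $ab$ by $X_{ab}$, and $N_X$ connects pairs that share one index, with $(N_X)_{ab,ac}=X_{bc}$.

Let $(cd)$ be the transposition of replicas $c$ and $d$. Using the zero row sums of $X$,

$$
\Big[\sum_{c<d}X_{cd}\big((cd)-1\big)Y\Big]_{ab}=\sum_{c\ne a,b}\big[X_{ac}(Y_{cb}-Y_{ab})+X_{bc}(Y_{ac}-Y_{ab})\big]=(L_XY)_{ab}.
$$

Since $\sum_{c<d}X_{cd}=0$, this means

$$
L_X=\sum_{c<d}X_{cd}\,(cd). \tag{A1}
$$

So $L_X$ preserves each sector and annihilates $J$. A connected graph with replicon external legs therefore has replicons on all its lines.

Define $(Uv)_{ab}=v_a+v_b$. Then $L_XU=UX$. The replicon projector is $P_R=1-\kappa_nUU^T$ plus a multiple of $JJ^T$. We write $\mathrm{Tr}_R$ for the trace over replicons.

Let $m(X)=X\cdot mX$ be a quadratic form on replicons. Single and crossed exchange act on it as

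$$
(\mathcal Rm)(X)=\mathrm{Tr}_R(mL_X^2),\qquad (\tilde{\mathcal R}m)(X)=m_{ij}\mathrm{Tr}_R(L_iL_XL_jL_X), \tag{A2}
$$

where $i,j$ label an orthonormal replicon basis. Their eigenvalues are $\rho$ and $\tilde\rho$. We need three forms.

- **(i)** $m=L_Z$. Then $m(X)=t_1+t_2$, with $t_1=\mathrm{Tr}(ZX^2)$ and $t_2=\sum_{a,b}Z_{ab}X_{ab}^2$. Here $\rho=T_3$ and $\tilde\rho=T_5$.
- **(ii)** $m=P_RM_{Uv}P_R$ with $\sum_av_a=0$. Then $m(X)=E\equiv\sum_av_ap_a$. This is the operator (29).
- **(iii)** $m_{ab,cd}=m_{abcd}$, the symmetric tensor of Sec. V B.

### 2. One loop

**(i)** By symmetry it suffices to take $Z=X$. On the space of all pairs,

$$
\mathrm{Tr}N_X^3=(n-2)t_1,\quad \mathrm{Tr}N_X^2M_X=-t_2,\quad \mathrm{Tr}N_XM_X^2=0,\quad \mathrm{Tr}M_X^3=\tfrac12t_2 .
$$

The image of $U$ contributes $\mathrm{Tr}X^3=t_1$, which must be subtracted. Therefore

$$
\mathrm{Tr}_RL_X^3=(n-3)t_1-2t_2 . \tag{A3}
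$$

At $n=1$ this gives $T_3=-2$. In the same way $\mathrm{Tr}_RL_X^2=2(n-1)X\cdot X$, in agreement with property (a).

**(ii)** We have $P_RL_X^2=L_X^2-\kappa_nUX^2U^T$. We also have

$$
(L_X^2)_{ab,ab}=p_a+p_b+2X_{ab}^2,\qquad (U^TM_{Uv}U)_{ab}=v_a+v_b+(n-4)v_a\delta_{ab}.
$$

Taking the trace gives $\rho=n-(n-4)\kappa_n$, which equals $-2$ at $n=1$.

**(iii)** By (A1), $\mathcal Rm=\sum_{a<b,\,c<d}m_{abcd}(ab)(cd)$. Because $m$ has zero sums, we may subtract $1$ from each transposition. For distinct indices,

$$
X\cdot\big((ab)-1\big)\big((cd)-1\big)X=(X_{ac}-X_{ad}-X_{bc}+X_{bd})^2 .
$$

Only the terms that contain all four indices survive the sum. They are $2X_{ac}X_{bd}+2X_{ad}X_{bc}$, so $\rho=4$.

### 3. Two loops

Since $(\mathcal R^2m)(X)=m_{ij}\mathrm{Tr}_R(L_iL_jL_X^2)$, for $m=Y\otimes Y$ we have

$$
(\tilde{\mathcal R}-\mathcal R^2)m=\tfrac12\mathrm{Tr}_R[L_Y,L_X]^2 .
$$

By (A1), the commutator is a sum of 3-cycles:

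$$
[L_Y,L_X]=\sum_{a<b<c}\Gamma_{abc}A_{abc},\qquad A_{abc}=(abc)-(acb).
$$

The coefficients are $\Gamma_{abc}=Y_{bc}\delta_1+Y_{ca}\delta_2+Y_{ab}\delta_3$, where

$$
\delta_1=X_{ca}-X_{ab},\qquad \delta_2=X_{ab}-X_{bc},\qquad \delta_3=X_{bc}-X_{ca}.
$$

A permutation with $n_1$ fixed points and $n_2$ two-cycles has replicon character $n_1(n_1-3)/2+n_2$. It follows that

$$
\mathrm{Tr}_RA_{abc}^2=-6(n-3),\qquad \mathrm{Tr}_RA_{abc}A_{abd}=14-2n .
$$

Triples that share fewer than two indices give zero. Using $\sum_c\Gamma_{abc}=[X,Y]_{ab}$, we obtain

$$
(\tilde{\mathcal R}-\mathcal R^2)m=(7-n)(\mathcal A-\mathcal B)-12\,\mathcal C, \tag{A4}
$$

$$
\mathcal A=\mathrm{Tr}(X^2Y^2),\qquad \mathcal B=\mathrm{Tr}(XYXY),\qquad \mathcal C=\sum_{a<b<c}\Gamma_{abc}^2 .
$$

For general $m$, replace $Y_{ab}Y_{cd}$ by $m_{ab,cd}$. Both $\mathcal A-\mathcal B$ and $\mathcal C$ are unchanged under $Y\to Y+J$, so terms of $m$ with a factor $J$ can be dropped. Below, $\sum'$ runs over $b<c$ and $a\ne b,c$.

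**(i)** Here $m=L_Z-\kappa_nUZU^T$. Its entries are

$$
m_{ab,ab}=2(1-\kappa_n)Z_{ab},\qquad m_{ab,ac}=Z_{bc}-\kappa_n(Z_{ab}+Z_{ac}+Z_{bc}),
$$

and $m_{ab,cd}=-\kappa_n(Z_{ac}+Z_{ad}+Z_{bc}+Z_{bd})$ for disjoint pairs. Direct summation gives

$$
\mathcal A=(n-3+2\kappa_n)t_1,\qquad \mathcal B=2t_1+(2-4\kappa_n)t_2,
$$

$$
\mathcal C={\sum}'Z_{bc}\big[2\delta_1^2+2(1-\kappa_n)\delta_2\delta_3\big].
$$

The two sums in $\mathcal C$ are $\sum'Z_{bc}\delta_1^2=-t_1-t_2$ and $\sum'Z_{bc}\delta_2\delta_3=-(t_1+nt_2)/2$.

At $n=1$ we find $\mathcal A-\mathcal B=-6(t_1+t_2)$ and $\mathcal C=-4(t_1+t_2)$. Both are proportional to $D$, as property (b) requires of the total. Hence

$$
T_5=4-36+48=16 .
$$

As a check, take $n=4$. The replicon theory is then the three-state Potts theory, and $t_1=2t_2$. The formulas give a bubble factor $6$, $T_3=0$ and $T_5=6^2$, as they must for that model.

**(ii)** Up to terms with a factor $J$, the non-zero entries are

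$$
m_{ab,ab}=\alpha(v_a+v_b),\qquad m_{ab,ac}=\alpha'v_a-\kappa_n(v_b+v_c),
$$

with $\alpha=1-3\kappa_n-2\kappa_n^2$ and $\alpha'=-\kappa_n-2\kappa_n^2$. Then

$$
\mathcal A=[(n-2)\alpha+2\alpha'+2]E,\qquad \mathcal B=2E,
$$

$$
\mathcal C={\sum}'v_a\big[(\alpha+2\kappa_n)\delta_1^2+2(\alpha'-\alpha)\delta_2\delta_3\big].
$$

The two sums are $\sum'v_a\delta_1^2=(n-1)E$ and $\sum'v_a\delta_2\delta_3=E/2$.

At $n=1$ we have $\alpha=2$ and $\alpha'=-1$. So $\mathcal A-\mathcal B=-4E$ and $\mathcal C=-3E$, and $\tilde\rho=4-24+36=16$.

**(iii)** The tensor $m$ vanishes on pairs that share an index. Thus $\mathcal A=\mathcal C=0$ and $\mathcal B=4m(X)$. At $n=1$, $\tilde\rho=16-24=-8$.

## Appendix B: Loop coefficients

### 1. Diagrams with cubic vertices only

We use the known two-loop result for a general multi-component potential $V$ of degree three in $d=6-\epsilon$ [24]. Subscripts denote derivatives, and a factor $(4\pi)^{-3}$ per loop is absorbed in the couplings. In minimal subtraction, the one-particle-irreducible contribution to $\mu\,dV/d\mu$ is

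$$
\begin{aligned}
&-\frac16V_{ij}V_{jk}V_{ki}+\frac7{144}V_{ij}V_{jk}V_{kl}V_{imn}V_{lmn}\\
&-\frac18V_{ij}V_{jk}V_{lm}V_{iln}V_{kmn}-\frac1{12}V_{ij}V_{kl}V_{mn}V_{ikm}V_{jln}.
\end{aligned} \tag{B1}
$$

The second term contains a two-leg $D$-graph, and so does the field renormalization. Both vanish by property (a).

Insert $V=-\frac{\sqrt g}6D(\psi,\psi,\psi)+\frac12m(\psi)$ and keep terms up to first order in $m$. The contributions to the logarithmic derivatives with respect to $\mu$ are

$$
w:\ -T_3g-\Big(\frac34T_3^2+\frac12T_5\Big)g^2,\qquad\quad m:\ -\rho g-\Big[\frac{\rho(\rho+2T_3)}4+\frac{\tilde\rho}2\Big]g^2 . \tag{B2}
$$

### 2. Diagrams with quartic vertices

By Sec. IV B and dimensional reduction [13], the flow of $u$ is that of the pure $\varphi^4$ theory in $4-\epsilon$ dimensions. This gives (17), and the anomalous dimension $\eta/2=u^2/12$ of $\psi$.

A single vertex $\varphi^2\psi\cdot\psi$, in a diagram with only $\psi$ external legs, is a tadpole and merely shifts $r$. There is therefore no term of order $ug$.

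At order $u^2$, two $\psi$ lines can exchange a pair of $\varphi$'s. This diagram has no subdivergence, so it can be evaluated in $d=6$. There the bare $\psi$ propagator is $G_0=1/(4\pi^3x^4)$, and $\langle\varphi(x)\varphi(0)\rangle=\Delta/(16\pi^3x^2)$. The exchanged kernel is

$$
\frac{\lambda^2}2\Big(\frac{\Delta}{16\pi^3x^2}\Big)^2=(4\pi)^3\,\frac{u^2}2\,G_0(x).
$$

It acts exactly like a single $\psi$ exchange with $\rho g$ replaced by $u^2/2$.

A traceless operator with $j$ fields $\psi$ thus acquires the anomalous dimension

$$
j\frac{u^2}{12}-\frac{j(j-1)}2\,\frac{u^2}2=-\frac{j(3j-4)}{12}u^2 . \tag{B3}
$$

At $u=u_*$ this agrees with the known RFIM result [12,25].

The tensor $D$ is traceless by property (a), so (B3) applies to it with $j=3$. Adding (B2) and using (16),

$$
\frac{d\ln\sqrt g}{d\ln\mu}=-\frac\epsilon2+2g-11g^2-\frac54u^2 ,
$$

which is (18). For $j=2$, Eqs. (B2) and (B3) give (27).
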